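\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}

\title[Discrete Hodge Laplacians]{Discrete Hodge Laplacians and an exact Weitzenb\"ock formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the spherical and hyperbolic Laplacians of Izmestiev and Lam to cochains of every degree in every dimension, and prove that they satisfy the Weitzenb\"ock formula with the constants of the smooth theory and no error term.
The twistor term becomes a sum of deficits in Minkowski's inequality.
As a consequence, for every Delaunay tessellation of $\mathbb{S}^n$, and more generally for the boundary of every convex polytope in $\R^{n+1}$, the first eigenvalue on coclosed $k$-cochains is exactly $(k+1)(n-k)$, and its eigenspace consists of the Killing forms.
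For Delaunay tessellations of spherical cone-manifolds with cone angles at most $2\pi$ we obtain the Gallot--Meyer estimate and describe the equality case in terms of the holonomy.
We also deduce an analog, in every degree, of the infinitesimal rigidity of convex polytopes.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite polytopal complex with a positive weight $c_F$ on every non-empty face $F$.
Orient the faces, write $E \prec F$ if $E$ is a facet of $F$, and let $[F:E] = \pm1$ be the incidence sign.
The space $C^k$ of real $k$-cochains carries the inner product $\langle \alpha, \beta \rangle = \sum_F c_F\, \alpha(F)\beta(F)$.
The coboundary operator and its adjoint are
\[
d\alpha(G) = \sum_{F \prec G} [G:F]\, \alpha(F), \qquad
\delta\alpha(E) = \frac1{c_E} \sum_{F \succ E} [F:E]\, c_F\, \alpha(F),
\]
and the \emph{discrete Hodge Laplacian} is $\triangle = -(d\delta + \delta d)$, see \cite{Eck45}.
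We call $\alpha$ \emph{coclosed} if $\delta\alpha = 0$; in degree $0$ this will mean that $\alpha$ is orthogonal to the constants.

The kernel of $\triangle$ is isomorphic to the cohomology of $X$, whatever the weights.
The non-zero eigenvalues depend on the weights, and one usually expects no more than their convergence to the smooth ones under refinement.
Izmestiev and Lam \cite{IL25} found vertex and edge weights on spherical and hyperbolic surfaces that do better.
On a triangulation of $\mathbb{S}^2$, however coarse, their Laplacian has the eigenvalue $-2$, and the eigenfunctions have the same geometric meaning as in the smooth theory.
In this article we show that such exactness holds in all dimensions and degrees, and that it extends to the Bochner method.

We begin with the main example. Throughout, $n \ge 2$.

\begin{definition}
\label{def:Weights}
Let $P \subset \R^{n+1}$ be a convex polytope with the origin in its interior.
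For a $k$-face $F$ of $\partial P$, let $F^\circ$ be the dual $(n-k)$-face of the polar polytope, and let $r_F$ be the distance from the origin to the affine hull of $F$.
The \emph{discrete spherical Hodge Laplacian} of $P$ is given by the weights
\begin{equation}
\label{eqn:Weights}
c_F = \frac{|F^\circ|}{r_F\, |F|},
\end{equation}
where $|\cdot|$ is the volume in the appropriate dimension, and points have volume $1$.
\end{definition}

If the vertices of $P$ lie on $\mathbb{S}^n$, then $\partial P$ projects to their Delaunay tessellation, $F^\circ$ projects to a Voronoi face, and $r_F$ is the cosine of the spherical circumradius of $F$.
For $n = 2$ one recovers the vertex and edge weights of \cite{IL25}.
Formula \eqref{eqn:Weights} is a curved version of the diagonal Hodge star of discrete exterior calculus \cite{Hir03}.

Let us recall the smooth theorems that we are going to discretize; see \cite{GM75, Sem03}.

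\begin{theorem}
\label{thm:WeitzSmooth}
On a closed Riemannian $n$-manifold of constant curvature $\kappa$, every $k$-form $\alpha$ with $1 \le k \le n-1$ satisfies
\[
\frac{k}{k+1} \|d\alpha\|^2 + \frac{n-k}{n-k+1} \|\delta\alpha\|^2 = \|T\alpha\|^2 + \kappa\, k(n-k) \|\alpha\|^2,
\]
where the twistor operator $T$ is the component of $\nabla$ complementary to $d$ and $\delta$.
\end{theorem}

\begin{theorem}[Lichnerowicz, Gallot--Meyer]
\label{thm:GMSmooth}
On a closed connected Riemannian $n$-manifold with curvature operator at least $1$, every coclosed $k$-form with $0 \le k \le n-1$ satisfies $\|d\alpha\|^2 \ge (k+1)(n-k)\|\alpha\|^2$.
On $\mathbb{S}^n$ equality holds exactly for the Killing forms $\iota_x\omega$, where $\omega$ is a constant $(k+1)$-form on $\R^{n+1}$ and $x$ is the position vector.
\end{theorem}

The solutions of $T\alpha = 0$ are called conformal Killing forms.
On $\mathbb{S}^n$ they are the sums $\iota_x\omega + \eta$, with $\eta$ a constant $k$-form.
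Integration over the faces turns these forms into $k$-cochains:
\[
K_\omega(F) = \int_F \iota_x\omega, \qquad I_\eta(F) = \int_F \eta.
\]

\begin{theorem}
\label{thm:Polytope}
Let $P \subset \R^{n+1}$ be any convex polytope with the origin in its interior.
\begin{enumerate}
\item
For $0 \le k \le n-1$, the least eigenvalue of $-\triangle$ on coclosed $k$-cochains is $(k+1)(n-k)$.
Its eigenspace consists of the cochains $K_\omega$ and has dimension $\binom{n+1}{k+1}$.
\item
Up to a common factor, \eqref{eqn:Weights} is the only choice of positive weights for which $\delta d K_\omega = (k+1)(n-k) K_\omega$ holds for all $0 \le k \le n-1$ and all $\omega$.
\end{enumerate}
\end{theorem}

No assumption is made on the combinatorics of $P$ or on the shapes of its faces.
The proof works in a wider setting, which allows singular curvature and includes the hyperbolic case.

Let $\kappa \in \{1, -1\}$, and let $V = \R^{n+1}$ carry the form $\langle x, y \rangle = \kappa x_0y_0 + x_1y_1 + \dots + x_ny_n$.
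A \emph{cell} is a convex polytope in $V$ whose affine hull misses the origin.
For $\kappa = -1$ we also require that the affine hull is spacelike and that the polytope lies inside the future light cone.

\begin{definition}
\label{def:Hypersurface}
A \emph{polyhedral hypersurface of curvature $\kappa$} is a closed connected PL $n$-manifold $X$ decomposed into a polytopal complex, where every $n$-face $C$ is a cell in its own copy $V_C$ of $V$, and the gluing maps extend to linear isometries between the linear spans of the faces.

Two $n$-faces with a common facet $D$ can be unfolded into one copy of $V$, on opposite sides of the span of $D$.
A \emph{parallel form} on $X$ is a family of constant forms $\omega_C$ on $V_C$ that agree under all these unfoldings.
A parallel form on the \emph{star} of a face $E$ is defined in the same way, using only the $n$-faces that contain $E$.

We call $X$ \emph{convex} if for every face $E$ there is a parallel $1$-form $\xi$ on the star of $E$ such that $\xi = \kappa$ on $E$ and $\xi < \kappa$ on the rest of the star.
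\end{definition}

Radial projection turns $X$ into a tessellated spherical or hyperbolic cone-manifold.
The \emph{cone angles} of $X$ are its total angles around the $(n-2)$-faces.
Convexity says that every face has a local supporting hyperplane.
When all vertices satisfy $\langle v, v \rangle = \kappa$, this is the Delaunay condition of a locally empty sphere, imposed on the faces of all dimensions.
Examples are boundaries of convex polytopes, Delaunay tessellations of closed hyperbolic manifolds, and cone-manifolds glued from congruent regular spherical simplices.
In Section~\ref{sec:Meaning} we define the volumes and angles of the dual faces $F^\circ$ for every convex $X$, so that \eqref{eqn:Weights} gives positive weights.

The discrete twistor term comes from convex geometry.
Let $B$ be a convex polytope of dimension $m \ge 2$, and let $u$ assign a number $u_A$ to each facet $A$.
Put
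\begin{equation}
\label{eqn:Deficit}
\begin{gathered}
Q_B(u) = \sum_{R = A \cap A'} |R|\, \frac{2u_Au_{A'} - (u_A^2 + u_{A'}^2)\cos\theta_R}{\sin\theta_R},\\
M_B(u) = \frac{m-1}{m|B|} \Big( \sum_A |A|\, u_A \Big)^2 - Q_B(u),
\end{gathered}
\end{equation}
where $R$ runs over the faces of codimension $2$ and $\theta_R$ is the exterior dihedral angle.
Thus $Q_B$ is the second derivative of the volume when the facets move with normal velocities $u_A$, and $M_B$ is the deficit in Minkowski's second inequality.
A $k$-cochain $\alpha$ assigns velocities to the facets of every $(k+1)$-face $G$, and to the facets of $E^\circ$ for every $(k-1)$-face $E$:
\[
\alpha_G(F) = [G:F]\, \frac{\alpha(F)}{|F|}, \qquad
\alpha_E(F^\circ) = [F:E]\, \frac{\alpha(F)}{r_F|F|}.
\]
We define
\begin{equation}
\label{eqn:Twistor}
\cT(\alpha) = \sum_{\dim G = k+1} \frac{|G^\circ|}{r_G}\, M_G(\alpha_G) + \sum_{\dim E = k-1} r_E |E|\, M_{E^\circ}(\alpha_E).
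\end{equation}
The next two theorems are the counterparts of Theorems \ref{thm:WeitzSmooth} and \ref{thm:GMSmooth}.

\begin{theorem}
\label{thm:Weitz}
Let $X$ be a convex polyhedral hypersurface of curvature $\kappa$, and let $1 \le k \le n-1$.
Then every $\alpha \in C^k$ satisfies
\begin{equation}
\label{eqn:Weitz}
\frac{k}{k+1} \|d\alpha\|^2 + \frac{n-k}{n-k+1} \|\delta\alpha\|^2 = \cT(\alpha) + \kappa\, k(n-k) \|\alpha\|^2.
\end{equation}
If the cone angles are at most $2\pi$, then every summand in \eqref{eqn:Twistor} is non-negative.
\end{theorem}

\begin{theorem}
\label{thm:GM}
Let $X$ be a convex polyhedral hypersurface of curvature $1$ with cone angles at most $2\pi$.
\begin{enumerate}
\item
For $0 \le k \le n-1$, every coclosed $\alpha \in C^k$ satisfies
\[
\|d\alpha\|^2 \ge (k+1)(n-k) \|\alpha\|^2.
\]
Equality holds if and only if $\alpha = K_\omega$ for a parallel $(k+1)$-form $\omega$.
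\item
For $1 \le k \le n-1$, one has $\cT(\alpha) = 0$ if and only if $\alpha = K_\omega + I_\eta$ for parallel forms $\omega$ and $\eta$.
\end{enumerate}
\end{theorem}

Parallel forms are the invariants of the holonomy group of the cone-manifold, a subgroup of $\mathrm{O}(n+1)$.
So the extremal eigenspace does not depend on the tessellation.

Izmestiev and Lam relate their eigenfunctions to infinitesimal isometric deformations of polyhedra.
There is such a relation in every degree.
For $1 \le k \le n-1$, an \emph{infinitesimal isometric deformation of degree $k$} assigns to every oriented $k$-face $F$ a parallel $1$-form $q_F$ on its star, subject to two conditions at every $(k+1)$-face $G$.
First, $\sum_{F \prec G} [G:F]\, q_F = 0$ on the star of $G$.
Second, there is a constant $(k+1)$-form $\omega_G$ on $G$ such that
\begin{equation}
\label{eqn:IID}
q_F(v) = \int_F \iota_v \omega_G \quad \text{for all } F \prec G \text{ and all } v \text{ parallel to } G.
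\end{equation}
The deformation is \emph{trivial} if there is a parallel form $\omega$ on $X$ with $q_F(v) = \int_F \iota_v\omega$ for all $F$ and all $v$.
By \eqref{eqn:IID}, the form $q_F$ is constant on the affine hull of $F$.
We call this constant $f(F)$ the \emph{radial component} of $q$.

\begin{theorem}
\label{thm:IID}
Let $q$ be an infinitesimal isometric deformation of degree $k$ of a convex polyhedral hypersurface of curvature $\kappa$.
\begin{enumerate}
\item
Its radial component is coclosed and satisfies $\triangle f = -\kappa (k+1)(n-k) f$.
\item
If $\kappa = 1$ and the cone angles are at most $2\pi$, then $q$ is trivial.
\item
If $\kappa = -1$, then $q = 0$.
\end{enumerate}
\end{theorem}

For $X = \partial P$ and $k = 1$, the covector $q_F$ is the difference of the velocities of the ends of $F$, and \eqref{eqn:IID} says that distances within $2$-faces are preserved to first order.
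Part~2 is then the rigidity theorem of Dehn, Alexandrov and Whiteley, see \cite{Whi84}.
The idea of deducing rigidity from Minkowski's inequality goes back to Blaschke \cite{Bla12}.

The case $k = 0$ of Theorem \ref{thm:Polytope}(1) is known.
It is Izmestiev's theorem on the Hessian of the volume \cite{Izm10}, which extends a result of Lov\'asz \cite{Lov01}, and the case $k = n-1$ follows from it by polarity.
The operator in degree $0$ is studied further in \cite{HI26}, and its version for cone surfaces appears in \cite{BI08}.
To our knowledge, the identity \eqref{eqn:Weitz} and the spectral results in the intermediate degrees are new.

Izmestiev \cite{Izm15} asked for a discrete Weitzenb\"ock formula that would imply a Lichnerowicz estimate on cone-manifolds.
Theorems \ref{thm:Weitz} and \ref{thm:GM} carry out this plan for the weights \eqref{eqn:Weights}.
They do not address the operator that he derives from a quermassintegral, which is a different one for $n \ge 3$.
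Forman's combinatorial Weitzenb\"ock formula \cite{For03} holds for arbitrary weights, but its curvature term is not the Riemannian one.
Our passage from links to the whole complex is in the spirit of Garland \cite{Gar73}, of Cheeger's vanishing theorem \cite{Che86}, and of the proof of the Alexandrov--Fenchel inequality by Shenfeld and van Handel \cite{SvH19}.
The notion of convexity in Definition \ref{def:Hypersurface} is modelled on the one for fans in \cite{AHK18}.
We do not study the convergence of the rest of the spectrum, nor the existence of convex tessellations of a given singular cone-manifold.

Section \ref{sec:Sph} treats the spherical case.
The weights are constructed in Section \ref{sec:Meaning}, and \eqref{eqn:Weitz} is proved in Section \ref{sec:Weitz}.
Sections \ref{sec:Killing}--\ref{sec:First} contain the proofs of Theorems \ref{thm:GM} and \ref{thm:Polytope}, and Section \ref{sec:IID} deals with deformations.
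We keep the sign $\kappa$ in all local computations, so that little is left to do for the hyperbolic case in Section~\ref{sec:Hyp}.

\section{Discrete spherical Hodge Laplacian}
\label{sec:Sph}

\subsection{Geometric meaning of the weights}
\label{sec:Meaning}
Let $X$ be a convex polyhedral hypersurface of curvature $\kappa$.
For a face $F$, let $L_F$ be its linear span and $T_F$ the direction space of its affine hull.
Let $o_F$ be the point of the affine hull that is orthogonal to $T_F$, and define $r_F > 0$ by $\langle o_F, o_F \rangle = \kappa r_F^2$.
Let $h$ be the linear function on $L_F$ equal to $\kappa$ on $F$; these functions agree on common faces.
The $n$-faces containing $F$ are connected through facets containing $F$.
Hence a parallel form on the star of $F$ has a well-defined restriction to $L_F$.

With a pair $E \prec F$ we associate two unit vectors.
The first, $e_{EF} \in T_F$, is the outward normal of $F$ along $E$.
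The second, $\nu_{EF} \in L_F$, is orthogonal to $L_E$ and points to the side of $F$.
Both are spacelike.
Define $s_{EF}$ and $t_{EF}$ by
\[
o_E = o_F + s_{EF}\, e_{EF}, \qquad t_{EF} = h(\nu_{EF}).
\]
The numbers $s_{EF}$ are the support numbers of $F$ with respect to $o_F$.

\begin{lemma}
\label{lem:Normals}
One has $t_{EF} = s_{EF}/(r_Er_F)$ and
\begin{equation}
\label{eqn:Normals}
\nu_{EF} = \kappa\, t_{EF}\, o_F - \frac{r_F}{r_E}\, e_{EF}, \qquad
e_{EF} = \frac{r_F}{r_E} \big( \kappa\, t_{EF}\, o_E - \nu_{EF} \big).
\end{equation}
\end{lemma}
\begin{proof}
Drop the index $EF$ and put $w = \kappa \frac{s}{r_Er_F} o_F - \frac{r_F}{r_E} e \in L_F$.
This vector is orthogonal to $T_E$ and to $o_E = o_F + se$.
It is a unit vector because $r_E^2 = r_F^2 + \kappa s^2$, and $\langle w, -e \rangle > 0$.
Thus $w = \nu$, and $t = h(w) = s/(r_Er_F)$.
The second formula is the expansion of $e$ in the orthogonal basis $o_E, \nu$ of $L_F \cap T_E^\perp$.
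\end{proof}

If $E \subset G$ has codimension $2$, then there are exactly two faces $F, F'$ between them.
We call $E \prec F, F' \prec G$ a \emph{diamond}.
Let $\theta \in (0,\pi)$ be the angle between $e_{FG}$ and $e_{F'G}$, and let $\varphi \in (0,\pi)$ be the angle between $\nu_{EF}$ and $\nu_{EF'}$.
In the Euclidean planes $T_G \cap T_E^\perp$ and $L_G \cap L_E^\perp$ one has
\begin{equation}
\label{eqn:Rotations}
\begin{gathered}
e_{EF'} = -\cos\theta\, e_{EF} + \sin\theta\, e_{FG},\\
\nu_{EF'} = \cos\varphi\, \nu_{EF} + \sin\varphi\, \nu_{FG}, \qquad
\nu_{F'G} = \sin\varphi\, \nu_{EF} - \cos\varphi\, \nu_{FG}.
\end{gathered}
\end{equation}

The volume of a $k$-face $F$ satisfies the first of the formulas
\begin{equation}
\label{eqn:Volumes}
k\,|F| = \sum_{E \prec F} s_{EF}\, |E|, \qquad
(n-k)\,|F^\circ| = \sum_{G \succ F} t_{FG}\, |G^\circ|.
\end{equation}
We take the second one, together with $|C^\circ| = 1$ for the $n$-faces $C$, as the definition of the \emph{dual volumes}.
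We regard $E^\circ$ formally as a polytope of dimension $n - \dim E$, with facets $F^\circ$ for $F \succ E$, and with exterior angle $\varphi$ at the face $G^\circ$ of each diamond.
This gives a meaning to $Q_{E^\circ}$ and $M_{E^\circ}$.

For $X = \partial P$ these are the true volumes and angles of the polar faces.
Indeed, the affine hull of $F^\circ$ is $o_F/r_F^2 + L_F^\perp$.
So $\nu_{EF}$ is the outward unit normal of $E^\circ$ along $F^\circ$, and $t_{EF}$ is the corresponding support number with respect to $o_E/r_E^2$.
If $n = 2$ and $F = ij$ is the chord of an arc of length $\lambda_{ij}$ on $\mathbb{S}^2$, then $r_F|F| = \sin\lambda_{ij}$.
By \cite[Lemma 2.2]{IL25}, the dual edge has length $c_{ij}\sin\lambda_{ij}$ and the dual face of the vertex $i$ has area $d_i$, in the notation of that paper.
So \eqref{eqn:Weights} gives their weights.

\begin{lemma}
\label{lem:Closing}
Let $\dim E \le n-1$, and let $\xi$ be a parallel $1$-form on the star of $E$. Then
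\begin{equation}
\label{eqn:Closing}
\sum_{F \succ E} |F^\circ|\, \xi(\nu_{EF}) = 0.
\end{equation}
Moreover, all dual volumes are positive.
\end{lemma}
\begin{proof}
We use descending induction on $j = \dim E$.
For $j = n-1$ the two vectors $\nu_{EF}$ are opposite after unfolding.
Let $j \le n-2$.
In a diamond, $(\nu_{EF}, \nu_{FG})$ and $(\nu_{EF'}, \nu_{F'G})$ are oppositely oriented orthonormal bases of one plane, so $\xi \wedge h$ takes opposite values on them.
Therefore
\[
(n-j-1) \sum_F |F^\circ|\, \xi(\nu_{EF}) = \sum_{E \prec F \prec G} |G^\circ|\, \xi(\nu_{EF})\, t_{FG} = \sum_F t_{EF} \sum_{G \succ F} |G^\circ|\, \xi(\nu_{FG}),
\]
and the inner sums on the right vanish by induction.

Now let $\xi$ be the form provided by convexity at $E$.
Then $h - \xi$ vanishes on $L_E$ and is positive on $F \setminus E$, so that $t_{EF} - \xi(\nu_{EF}) > 0$.
By \eqref{eqn:Volumes} and \eqref{eqn:Closing},
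\begin{equation}
\label{eqn:Shifted}
(n-j)\,|E^\circ| = \sum_{F \succ E} \big( t_{EF} - \xi(\nu_{EF}) \big) |F^\circ|,
\end{equation}
which is positive by induction.
\end{proof}

\subsection{The Weitzenb\"ock formula}
\label{sec:Weitz}
The formula rests on two identities for a single diamond.

\begin{lemma}
\label{lem:Diamond}
In every diamond $E \prec F, F' \prec G$ one has
\begin{equation}
\label{eqn:Diamond}
r_E\, r_G \sin\theta = r_F\, r_{F'} \sin\varphi, \qquad
\frac{\cot\theta}{r_G} + \frac{r_E \cot\varphi}{r_F^2} = -\kappa\, \frac{s_{EF}\, t_{FG}}{r_F}.
\end{equation}
\end{lemma}
\begin{proof}
The vector $\nu_{FG}$ is orthogonal to $L_F$. Together with Lemma \ref{lem:Normals} this gives
\begin{align*}
\langle e_{EF}, \nu_{EF} \rangle &= -\frac{r_F}{r_E}, &
\langle e_{EF}, \nu_{FG} \rangle &= 0,\\
\langle e_{FG}, \nu_{EF} \rangle &= \kappa\, \frac{r_G}{r_E}\, s_{EF}\, t_{FG}, &
\langle e_{FG}, \nu_{FG} \rangle &= -\frac{r_G}{r_F}.
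\end{align*}
The first formula of \eqref{eqn:Rotations} yields $\langle e_{EF'}, \nu_{FG} \rangle = -\frac{r_G}{r_F}\sin\theta$.
The last one, with $F$ and $F'$ exchanged, shows that the same product equals $-\frac{r_{F'}}{r_E}\sin\varphi$.
This proves the first identity.
Next, \eqref{eqn:Rotations} gives
\[
0 = \langle e_{EF'}, \nu_{F'G} \rangle = \frac{r_F}{r_E}\cos\theta\sin\varphi + \frac{r_G}{r_F}\sin\theta\cos\varphi + \kappa\, \frac{r_G}{r_E}\, s_{EF}\, t_{FG} \sin\theta\sin\varphi.
\]
Multiplying by $r_E/(r_Fr_G\sin\theta\sin\varphi)$ we get the second identity.
\end{proof}

\begin{proof}[Proof of formula \eqref{eqn:Weitz}]
One has
\[
\sum_{F \prec G} |F|\, \alpha_G(F) = d\alpha(G), \qquad \sum_{F \succ E} |F^\circ|\, \alpha_E(F^\circ) = c_E\, \delta\alpha(E).
\]
Since $\dim G = k+1$ and $\dim E^\circ = n-k+1$, the squared sums in \eqref{eqn:Deficit} contribute to $\cT(\alpha)$ exactly the left hand side of \eqref{eqn:Weitz}.
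It remains to prove that
\begin{equation}
\label{eqn:HessSum}
\sum_G \frac{|G^\circ|}{r_G}\, Q_G(\alpha_G) + \sum_E r_E|E|\, Q_{E^\circ}(\alpha_E) = \kappa\, k(n-k) \|\alpha\|^2.
\end{equation}
Both sums on the left run over the diamonds with $\dim F = k$.
Put $a_F = \alpha(F)/|F|$.
The mixed terms of a diamond add up to
\[
2\,|E|\,|G^\circ|\, a_Fa_{F'} \left( \frac{[G:F][G:F']}{r_G\sin\theta} + \frac{r_E\,[F:E][F':E]}{r_Fr_{F'}\sin\varphi} \right).
\]
The two products of signs are opposite because $d^2 = 0$.
By the first identity in \eqref{eqn:Diamond}, the expression vanishes.

By the second identity, the coefficient of $a_F^2$ in a diamond is
\[
-|E|\,|G^\circ| \left( \frac{\cot\theta}{r_G} + \frac{r_E\cot\varphi}{r_F^2} \right) = \frac{\kappa}{r_F} \cdot s_{EF}|E| \cdot t_{FG}|G^\circ|.
\]
The diamonds containing $F$ correspond to independent choices of $E \prec F$ and $G \succ F$.
By \eqref{eqn:Volumes}, the total coefficient of $a_F^2$ is $\kappa\, k(n-k) |F||F^\circ|/r_F$.
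As $a_F^2 |F||F^\circ|/r_F = c_F\,\alpha(F)^2$, this proves \eqref{eqn:HessSum}.
\end{proof}

\subsection{Killing forms}
\label{sec:Killing}
Let $\tau_F \in \Lambda^k T_F$ be the unit $k$-vector that orients $F$, with $\tau_F = 1$ for a vertex.
Then $e_{EF} \wedge \tau_E = [F:E]\, \tau_F$, and for any $x$ in the affine hull of $F$
\[
K_\omega(F) = |F|\, \omega(x \wedge \tau_F), \qquad I_\eta(F) = |F|\, \eta(\tau_F).
\]

\begin{lemma}
\label{lem:Delta}
Let $\dim E = j \le n-1$ and $\alpha \in C^{j+1}$.
Suppose that there is a parallel $1$-form $\lambda$ on the star of $E$ such that
\begin{equation}
\label{eqn:CondE}
[F:E]\, \alpha(F) = |F|\, \lambda(e_{EF}) \quad \text{for all } F \succ E.
\end{equation}
Then $\delta\alpha(E) = \kappa (n-j)\, |E|\, \lambda(o_E)$.
\end{lemma}
\begin{proof}
By \eqref{eqn:Normals}, condition \eqref{eqn:CondE} is equivalent to
\begin{equation}
\label{eqn:CondE2}
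r_E\, \alpha_E(F^\circ) = \kappa\, t_{EF}\, \lambda(o_E) - \lambda(\nu_{EF}).
\end{equation}
Multiply by $|F^\circ|$ and sum over $F$.
By \eqref{eqn:Volumes} and \eqref{eqn:Closing}, the result is $r_Ec_E\, \delta\alpha(E) = \kappa(n-j)|E^\circ|\lambda(o_E)$.
\end{proof}

\begin{proposition}
\label{prop:Killing}
For a parallel $(k+1)$-form $\omega$ with $0 \le k \le n-1$ one has
\[
dK_\omega = (k+1)\, I_\omega, \qquad \delta I_\omega = \kappa (n-k)\, K_\omega.
\]
In particular, $K_\omega$ is coclosed and $\triangle K_\omega = -\kappa(k+1)(n-k) K_\omega$.
\end{proposition}
\begin{proof}
The first equation is Stokes' theorem.
The second is Lemma \ref{lem:Delta} with $j = k$ and $\lambda(v) = \omega(v \wedge \tau_E)$.
\end{proof}

\begin{lemma}
\label{lem:Span}
Let $B$ be an $m$-polytope whose affine hull misses the origin, let $0 \le j \le m$, and let $\omega$ be a $(j+1)$-form on the linear span of $B$.
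If $K_\omega$ vanishes on all $j$-faces of $B$, then $\omega = 0$.
\end{lemma}
\begin{proof}
This is clear for $m = j$.
For $m > j$, by induction $\omega$ vanishes on the span of every facet.
So $\xi \wedge \omega = 0$ for every covector $\xi$ that defines such a span.
These covectors generate the dual space, and $\omega$ is not of top degree. Hence $\omega = 0$.
\end{proof}

\subsection{Minkowski's inequality for faces and dual faces}
\label{sec:Mink}
For true polytopes we use the following known result.

\begin{lemma}[{\cite[Appendix]{Izm10}}]
\label{lem:MinkPrimal}
For a convex polytope $B$ of dimension $m \ge 2$, the form $Q_B$ has exactly one positive eigenvalue, and its kernel consists of the normal velocities of translations.
\end{lemma}

Let $s$ be the vector of support numbers of $B$.
Homogeneity of the volume gives $Q_B(s,u) = (m-1)\sum_A |A|u_A$ and $Q_B(s) = m(m-1)|B| > 0$. Thus
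\begin{equation}
\label{eqn:ReverseCS}
M_B(u) = \frac{Q_B(s,u)^2}{Q_B(s)} - Q_B(u).
\end{equation}
This is minus the value of $Q_B$ on the component of $u$ that is $Q_B$-orthogonal to $s$.
Hence $M_B(u) \ge 0$, with equality if and only if $u \in \R s + \ker Q_B$.
In particular, $M_G(\alpha_G) = 0$ if and only if there are $a \in \R$ and $w \in T_G$ with
\begin{equation}
\label{eqn:CondG}
[G:F]\, \alpha(F) = |F| \big( a\, s_{FG} + \langle w, e_{FG} \rangle \big) \quad \text{for all } F \prec G.
\end{equation}

A dual face need not be a true polytope, and we treat it by induction on $n$.
From here to the end of the proof of Theorem \ref{thm:GM}, we assume that this theorem holds in all dimensions $m$ with $2 \le m < n$.

\begin{lemma}
\label{lem:MinkDual}
Let $\kappa = \pm1$, let the cone angles of $X$ be at most $2\pi$, and let $\dim E \le n-2$.
Then $M_{E^\circ}(u) \ge 0$ for all $u = (u_F)_{F \succ E}$.
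Equality holds if and only if $u_F = a\, t_{EF} + \ell(\nu_{EF})$ for some $a \in \R$ and some parallel $1$-form $\ell$ on the star of $E$.
\end{lemma}
\begin{proof}
We identify the inequality with the case $k = 0$ of Theorem \ref{thm:GM} for the link of $E$.
Put $m = n - \dim E - 1 \ge 1$.
For each face $F$, let $\xi_F$ be the form provided by convexity at $F$, and put $h' = h - \xi_E$ on the star of $E$.

For $F \supsetneq E$, project the cone over $F$ orthogonally to the Euclidean space $L_F \cap L_E^\perp$.
The function $h'$ is positive on the image, away from the origin, so the hyperplane $h' = 1$ cuts it in a polytope $F/E$.
These polytopes form a polyhedral hypersurface $Y$ of dimension $m$ and curvature $1$.
It is convex, as shown by the forms $\xi_F - \xi_E$.
For $m \ge 2$ its cone angles are among those of $X$.
For $m = 1$ it projects to a circle whose length is the cone angle at $E$.
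The parallel $1$-forms on $Y$ are the restrictions to $L_E^\perp$ of the parallel $1$-forms on the star of $E$.

The vectors $\nu_{FG}$ are the same for $Y$ as for $X$, while $t_{FG}$ is replaced by $t'_{FG} = t_{FG} - \xi_E(\nu_{FG})$.
By \eqref{eqn:Closing} and descending induction, the dual volume of $F/E$ in $Y$ equals $|F^\circ|$.

For $F \succ E$ put $t'_F = h'(\nu_{EF}) > 0$. The corresponding vertex of $Y$ is $\nu_{EF}/t'_F$.
By \eqref{eqn:Weights} it has weight $|F^\circ|\, t'_F$, and the edge $G/E$ of a diamond has weight $|G^\circ|\, t'_Ft'_{F'}/\sin\varphi$.
Let $f$ be the $0$-cochain on $Y$ with the values $u_F/t'_F$.
From \eqref{eqn:Rotations} we have $t'_{F'} = t'_F\cos\varphi + t'_{FG}\sin\varphi$, and therefore
\begin{align*}
\|df\|^2 &= \sum_G \frac{|G^\circ|}{\sin\varphi} \left( \frac{t'_{F'}}{t'_F}\, u_F^2 + \frac{t'_F}{t'_{F'}}\, u_{F'}^2 - 2u_Fu_{F'} \right)\\
&= -Q_{E^\circ}(u) + \sum_F \frac{u_F^2}{t'_F} \sum_{G \succ F} t'_{FG}\, |G^\circ| = -Q_{E^\circ}(u) + m\|f\|^2.
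\end{align*}
Also $\langle f, 1 \rangle = \sum_F |F^\circ|u_F$, and $\|1\|^2 = (m+1)|E^\circ|$ by \eqref{eqn:Shifted}.
Denoting by $\bar f$ the mean value of $f$, we obtain
\[
M_{E^\circ}(u) = \|df\|^2 - m\, \|f - \bar f\|^2.
\]
For $m \ge 2$, the lemma now follows from Theorem \ref{thm:GM}(1) for $Y$ with $k = 0$.

Let $m = 1$.
The same computation shows that $Q_{E^\circ}(t') > 0$ and that \eqref{eqn:ReverseCS} holds with $s = t'$.
Extend $u$ from the unit vectors $\nu_{EF}$ linearly to each sector, and let $\hat u$ be the restriction of this extension to the unit circle of the cone over $Y$.
Integration by parts on each arc gives $Q_{E^\circ}(u) = \int (\hat u^2 - \hat u'^2)$.
The circle has length at most $2\pi$.
By Wirtinger's inequality, $Q_{E^\circ} \le 0$ on the hyperplane $\int \hat u = 0$, so $Q_{E^\circ}$ has exactly one positive eigenvalue (compare \cite{Izm15}).
A vector $u$ lies in its kernel exactly when $\hat u'$ has no jumps, that is, when the linear extensions form a parallel $1$-form.
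The lemma follows from \eqref{eqn:ReverseCS}.
\end{proof}

Thus all summands of $\cT$ are non-negative.
Once Theorem \ref{thm:GM} is established, this completes the proof of Theorem \ref{thm:Weitz} in all dimensions.

In \eqref{eqn:CondE2}, the value $\lambda(o_E)$ and the restriction of $\lambda$ to $L_E^\perp$ can be prescribed independently.
So Lemma \ref{lem:MinkDual} says that $M_{E^\circ}(\alpha_E) = 0$ is equivalent to \eqref{eqn:CondE}. We conclude:
\begin{equation}
\label{eqn:Local}
\cT(\alpha) = 0 \iff \alpha \text{ satisfies \eqref{eqn:CondE} at every } E \text{ and \eqref{eqn:CondG} at every } G.
\end{equation}
In this case we write $\lambda_E$ for the form in \eqref{eqn:CondE}, chosen so that it vanishes on $T_E$.

\subsection{The first eigenvalue}
\label{sec:First}
In this section $\kappa = 1$ and the cone angles are at most $2\pi$.

\begin{lemma}
\label{lem:Cell}
Let $1 \le k \le n-1$, $\alpha \in C^k$ and $\cT(\alpha) = 0$.
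Then for every $n$-face $C$ there is a $(k+1)$-form $\omega_C$ on $V_C$ such that $\alpha = K_{\omega_C}$ on the $k$-faces of $C$.
\end{lemma}
\begin{proof}
Fix an interior point $z$ of $C$.
We claim that there are forms $\omega'$ and $\eta'$ on $T_C$ such that
\[
\alpha(F) = |F| \big( \omega'((x-z) \wedge \tau_F) + \eta'(\tau_F) \big), \qquad x \in F \subset C.
\]
Observe that \eqref{eqn:CondG} does not depend on the point from which the support numbers are measured, since a change of this point is absorbed by $w$.
For $k = n-1$ the claim is \eqref{eqn:CondG} for $G = C$, with $\omega' = a\, \mathrm{vol}$ and $\eta' = \iota_w \mathrm{vol}$.

For $k \le n-2$, consider the boundary of the polytope $C - z \subset T_C$, which has dimension $n-1 \ge 2$.
The restriction of $\alpha$ to it still satisfies \eqref{eqn:CondG}, and satisfies \eqref{eqn:CondE} with the forms $\lambda_E|_{T_C}$.
The claim follows from \eqref{eqn:Local} and Theorem \ref{thm:GM}(2) in dimension $n-1$.

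Since $V_C = \R z \oplus T_C$, there is a form $\omega_C$ such that $\omega_C$ and $\iota_z\omega_C$ restrict on $T_C$ to $\omega'$ and $\eta'$. It has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GM}, part 1]
By Proposition \ref{prop:Killing}, the cochains $K_\omega$ are coclosed and give equality.

\emph{The case $k \ge 1$.}
For a coclosed $\alpha$, formula \eqref{eqn:Weitz} reads
\[
\|d\alpha\|^2 - (k+1)(n-k)\|\alpha\|^2 = \frac{k+1}{k}\, \cT(\alpha) \ge 0.
\]
Suppose that equality holds. We show that the forms $\omega_C$ of Lemma \ref{lem:Cell} make up a parallel form.
As $\delta\alpha = 0$, Lemma \ref{lem:Delta} gives $\lambda_E(o_E) = 0$, so $\lambda_E$ vanishes on $L_E$.
For every $(k-1)$-face $E \subset C$ we then have
\[
\lambda_E(v) = \omega_C(o_E \wedge v \wedge \tau_E) \quad \text{for all } v \in V_C.
\]
Indeed, both sides vanish on $L_E$, and they agree on the vectors $e_{EF}$ with $F \subset C$, which span $V_C$ modulo $L_E$.

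Unfold two $n$-faces $C, C'$ with a common facet $D$, and put $\sigma = \omega_C - \omega_{C'}$.
Since $\lambda_E$ is parallel, $\sigma(v \wedge o_E \wedge \tau_E) = 0$ for all $v$ and all $(k-1)$-faces $E$ of $D$.
By Lemma \ref{lem:Span}, the form $\iota_v\sigma$ vanishes on $L_D$ for every $v$.
As $L_D$ is a hyperplane, $\sigma = 0$.

\emph{The case $k = 0$.}
As $X$ is connected, it suffices to consider a non-zero eigenfunction $f$ with $\delta df = \mu f$ and $\mu > 0$.
Formula \eqref{eqn:Weitz} for the $1$-cochain $df$ gives
\[
\frac{n-1}{n}\, \mu(\mu - n) \|f\|^2 = \cT(df) \ge 0,
\]
so $\mu \ge n$.
Let $\mu = n$.
Condition \eqref{eqn:CondE} at a vertex $v$ says that $f(v) - f(w) = \lambda_v(v-w)$ for all neighbors $w$ of $v$.
Lemma \ref{lem:Delta} gives $nf(v) = n\lambda_v(v)$.
Thus $f = \lambda_v$ at $v$ and at all its neighbors.

On an $n$-face $C$ we have $df = K_{\omega_C}$ by Lemma \ref{lem:Cell}.
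On the $2$-faces of $C$ this gives $K_{h \wedge \omega_C} = I_{\omega_C} = \frac12\, ddf = 0$.
By Lemma \ref{lem:Span}, $h \wedge \omega_C = 0$, which means that $\omega_C$ vanishes on $T_C$.
So for a fixed $z \in C$ and every edge $vw$ of $C$ we have $f(w) - f(v) = \omega_C(z \wedge (w-v))$.
Hence on the vertices of $C$ the function $f$ agrees with an affine function, that is, with a linear form $\ell_C$ on $V_C$.
A vertex $v$ of $C$ and its neighbors in $C$ span $V_C$, so $\ell_C = \lambda_v$ on $V_C$.
Taking for $v$ a common vertex of two adjacent $n$-faces, we see that $\ell$ is parallel, and $f = K_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GM}, part 2]
Write $\alpha = \alpha' + d\gamma$, where $\delta\alpha' = 0$ and $\gamma$ is orthogonal to $\ker d$. Then $\gamma$ is coclosed.
By \eqref{eqn:Weitz},
\[
\cT(\alpha) = \cT(\alpha') + \frac{n-k}{n-k+1} \Big( \|\delta d\gamma\|^2 - k(n-k+1)\|d\gamma\|^2 \Big).
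\]
By part 1, the first summand is non-negative and vanishes exactly when $\alpha' = K_\omega$.
Expand $\gamma$ in eigenvectors of $\delta d$ and apply part 1 in degree $k-1$.
This shows that the second summand is non-negative and vanishes exactly when $\gamma = K_\eta$ for a parallel $k$-form $\eta$.
As $dK_\eta = kI_\eta$, the statement follows. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Polytope}]
The hypersurface $\partial P$ is convex, its cone angles equal $2\pi$, and its parallel forms are the constant forms on $\R^{n+1}$.
The map $\omega \mapsto K_\omega$ is injective by Lemma \ref{lem:Span}, applied to a facet.
So part 1 follows from Theorem \ref{thm:GM} and Proposition \ref{prop:Killing}.

Let $b_Fc_F$ be other weights with the property in part 2. This property means that
\[
\sum_{G \succ F} [G:F]\, b_Gc_G\, I_\omega(G) = (n-k)\, b_Fc_F\, K_\omega(F)
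\]
for all $k$-faces $F$ and all $\omega$. The same equation holds with $b \equiv 1$.
Let $k = n-1$ and $F \prec G, G'$.
Since $L_F \ne T_G$, there is $\omega$ with $K_\omega(F) = 0$ and $I_\omega(G) \ne 0$.
Comparing the two equations gives $b_G = b_{G'}$, so $b$ is constant on the facets.
Choosing $\omega$ with $K_\omega(F) \ne 0$, we see by descending induction on $k$ that $b$ has the same value on all faces.
\end{proof}

\subsection{Infinitesimal isometric deformations}
\label{sec:IID}

\begin{proof}[Proof of Theorem \ref{thm:IID}, parts 1 and 2]
Define $\beta \in C^{k+1}$ by $\beta(G) = \int_G \omega_G$.
Equation \eqref{eqn:IID} with $v = e_{FG}$ reads
\[
[G:F]\, \beta(G) = \frac{|G|}{|F|}\, q_F(e_{FG}).
\]
This is condition \eqref{eqn:CondE} at the face $F$, with $\lambda = q_F/|F|$.
Since $f(F) = q_F(o_F)$, Lemma \ref{lem:Delta} gives $\delta\beta = \kappa(n-k) f$.
On the other hand, $\sum_F [G:F]\, q_F(o_G) = 0$, so that
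\[
df(G) = \sum_{F \prec G} [G:F]\, q_F(o_F - o_G) = \sum_{F \prec G} s_{FG}\, |F|\, \frac{\beta(G)}{|G|} = (k+1)\, \beta(G).
\]
Hence $\delta f = 0$ and $\delta df = \kappa(k+1)(n-k) f$, which is part 1.

Under the assumptions of part 2, Theorem \ref{thm:GM} gives $f = K_\omega$ for a parallel form $\omega$.
This is the radial component of the trivial deformation defined by $\omega$.
After subtracting that deformation we may assume that $f = 0$, and then $\beta = 0$.
So $q_F$ vanishes on $o_F$ and on $T_G$ for all $G \succ F$.
For every $n$-face $C \supset F$, the vector $o_F$ and the spaces $T_G$ with $F \prec G \subset C$ span $V_C$.
Thus $q = 0$.
\end{proof}

\section{Discrete hyperbolic Hodge Laplacian}
\label{sec:Hyp}

\subsection{Geometric meaning of the weights}
Let $\kappa = -1$, and let $S$ be a non-empty finite subset of a closed hyperbolic manifold $\mathbb{H}^n/\Gamma$.
Lift $S$ to the hyperboloid, and replace every face of the Delaunay tessellation by the convex hull of its vertices in $V$.

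For each face $E$, take a point $p$ in the relative interior of the dual Voronoi face, and let $\rho$ be its distance from the vertices of $E$.
The form $\xi = \langle p, \cdot \rangle/\cosh\rho$ equals $-1$ at the vertices of $E$ and is less than $-1$ at all other lifted points.
In particular $T_E \subset p^\perp$ is spacelike.
So the quotient by $\Gamma$ is a convex polyhedral hypersurface of curvature $-1$ with cone angles $2\pi$.
If some faces are glued to themselves in the quotient, then stars are taken in $\mathbb{H}^n$ and global sums run over $\Gamma$-orbits; the computations are not affected.

As in Section \ref{sec:Meaning}, the dual faces are the faces of the polyhedron bounded by the tangent hyperplanes of the hyperboloid at the lifted points.
The number $r_F$ is the hyperbolic cosine of the circumradius of $F$.
For an edge of length $\lambda_{ij}$ one has $r_F|F| = \sinh\lambda_{ij}$, so for $n = 2$ and $k = 0$ we obtain the hyperbolic Laplacian of \cite{IL25}.

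\subsection{Rigidity on closed hyperbolic manifolds}
Proposition \ref{prop:Killing} is a local statement.
On the tessellation of $\mathbb{H}^n$ it gives
\[
\triangle K_\omega = (k+1)(n-k)\, K_\omega
\]
for every constant $(k+1)$-form $\omega$, as for smooth Killing forms.
For $n = 2$ and $k = 0$ this is the equation $\triangle u = 2u$ of \cite{IL25}.
On a closed hypersurface of curvature $-1$, formula \eqref{eqn:Weitz} gives
\[
\cT(\alpha) \ge k(n-k)\, \|\alpha\|^2, \qquad 1 \le k \le n-1.
\]
So there are no non-zero discrete conformal Killing forms, again as in the smooth theory.

\begin{proof}[Proof of Theorem \ref{thm:IID}, part 3]
By part 1, $\|df\|^2 = -(k+1)(n-k)\|f\|^2$.
The weights are positive, so $f = 0$.
The end of the proof of part 2 shows that a deformation with zero radial component vanishes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK18}
K.~Adiprasito, J.~Huh, and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. (2) \textbf{188} (2018), 381--452.

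\bibitem{Bla12}
W.~Blaschke, \emph{Ein Beweis f\"ur die Unverbiegbarkeit geschlossener konvexer Fl\"achen}, G\"ott. Nachr. (1912), 607--610.

\bibitem{BI08}
A.~I. Bobenko and I.~Izmestiev, \emph{Alexandrov's theorem, weighted Delaunay triangulations, and mixed volumes}, Ann. Inst. Fourier \textbf{58} (2008), 447--505.

\bibitem{Che86}
J.~Cheeger, \emph{A vanishing theorem for piecewise constant curvature spaces}, Curvature and topology of Riemannian manifolds, Lecture Notes in Math., vol. 1201, Springer, 1986, pp.~33--40.

\bibitem{Eck45}
B.~Eckmann, \emph{Harmonische Funktionen und Randwertaufgaben in einem Komplex}, Comment. Math. Helv. \textbf{17} (1945), 240--255.

\bibitem{For03}
R.~Forman, \emph{Bochner's method for cell complexes and combinatorial Ricci curvature}, Discrete Comput. Geom. \textbf{29} (2003), 323--374.

\bibitem{GM75}
S.~Gallot and D.~Meyer, \emph{Op\'erateur de courbure et laplacien des formes diff\'erentielles d'une vari\'et\'e riemannienne}, J. Math. Pures Appl. \textbf{54} (1975), 259--284.

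\bibitem{Gar73}
H.~Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. (2) \textbf{97} (1973), 375--423.

\bibitem{Hir03}
A.~N. Hirani, \emph{Discrete exterior calculus}, Ph.D. thesis, California Institute of Technology, 2003.

\bibitem{HI26}
Y.~Hu and M.~N. Ivaki, \emph{Centro-affine spectral geometry of polytopes}, arXiv:2609.21670.

\bibitem{Izm10}
I.~Izmestiev, \emph{The Colin de Verdi\`ere number and graphs of polytopes}, Israel J. Math. \textbf{178} (2010), 427--444.

\bibitem{Izm15}
I.~Izmestiev, \emph{A general discrete Wirtinger inequality and spectra of discrete Laplacians}, arXiv:1502.03186.

\bibitem{IL25}
I.~Izmestiev and W.~Y. Lam, \emph{Discrete Laplacians -- spherical and hyperbolic}, J. Lond. Math. Soc., doi:10.1112/jlms.70235; arXiv:2408.04877.

\bibitem{Lov01}
L.~Lov\'asz, \emph{Steinitz representations of polyhedra and the Colin de Verdi\`ere number}, J. Combin. Theory Ser. B \textbf{82} (2001), 223--236.

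\bibitem{Sem03}
U.~Semmelmann, \emph{Conformal Killing forms on Riemannian manifolds}, Math. Z. \textbf{245} (2003), 503--527.

\bibitem{SvH19}
Y.~Shenfeld and R.~van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5385--5402.

\bibitem{Whi84}
W.~Whiteley, \emph{Infinitesimally rigid polyhedra. I. Statics of frameworks}, Trans. Amer. Math. Soc. \textbf{285} (1984), 431--465.

\end{thebibliography}

\end{document}
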